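\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
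\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Spiral waves and target patterns]{Spiral waves and target patterns in oscillatory media and close to a Turing--Hopf instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we construct Archimedean spiral waves with any number of arms, as well as target patterns, for general reaction--diffusion systems on the whole plane. We assume only that an equilibrium has a simple, non-resonant, neutral travelling mode and that two explicit cubic coefficients are non-degenerate. Neither a gauge symmetry nor a nearby Hopf bifurcation is needed. The result applies to the FitzHugh--Nagumo system and the Brusselator in oscillatory regimes far from onset, and to systems close to a Turing--Hopf instability. We reduce the problem to a nonlocal Helmholtz equation and remove the oscillatory interactions of incoming and outgoing waves by a normal form. This gives a planar competition system with a focusing term, in which we find the patterns by shooting. At distance $\mu$ from a supercritical Turing--Hopf instability that favours travelling waves, their far field has amplitude of order $\mu^{1/2}$, while their core has amplitude of order $|\log\mu|^{-1/2}$ with an explicit constant.
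\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spiral waves are among the most familiar patterns in spatially extended systems. They are observed in the Belousov--Zhabotinsky reaction \cite{Win72} and in simulations of many oscillatory media. A detailed theory describes their spectra, their robustness and their interaction with boundaries \cite{SS23}, but it takes the spiral wave as given. To our knowledge, existence on the whole plane has been proved for smooth reaction--diffusion systems in two situations. Either the system has a gauge symmetry, as $\lambda$--$\omega$ systems do, or it is so close to a Hopf bifurcation that its normal form has one.

This leaves open whether a standard model, such as the FitzHugh--Nagumo system or the Brusselator, has a spiral wave at parameter values away from onset. It also leaves open whether spiral waves bifurcate at a Turing--Hopf, or wave, instability. This is the oscillatory instability with non-zero wave number, which goes back to \cite{Tur52} and is seen for example in microemulsions \cite{VE02}.

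In this paper, we answer both questions affirmatively by one construction. We consider
\begin{equation}\label{eq:rd}
\partial_t u = D\Delta u + f(u;\mu), \qquad x\in\R^2,\quad u(t,x)\in\R^N,
\end{equation}
where $D$ is diagonal with positive entries, $f$ is smooth and $f(0;\mu)=0$. The parameter $\mu\in\R$ may be absent. Suppressing $\mu$, we expand
\[
f(u)=Lu+g(u),\qquad g(u)=g_2(u,u)+g_3(u,u,u)+\Ocal(|u|^4)
\]
with symmetric multilinear maps $g_2$ and $g_3$. In polar coordinates $(r,\phi)$, we look for bounded, smooth solutions $u=u_*(r,\omega t+m\phi)$ with $\omega>0$ and an integer $m\ge0$, where $u_*$ is $2\pi$-periodic in its second argument. Following \cite{SS23}, we call such a solution an \emph{$m$-armed spiral wave} if $m\geq1$, and a \emph{target pattern} if $m=0$, provided that
\begin{equation}\label{eq:spiral}
\|u_*(r,\cdot)-u_\infty(\cdot+\theta(r))\|_{C^1(\mathbb{S}^1)}\to0
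\quad\text{and}\quad \theta'(r)\to\ell\ne0\qquad\text{as } r\to\infty
\end{equation}
for some phase $\theta$ and some non-constant wave train $u_\infty(\omega t+\ell x_1)$ of \eqref{eq:rd}.

The linearisation about $u=0$ acts on the Fourier mode $\ee^{\ii\xi\cdot x}$ through the matrix $M(|\xi|^2)$, where $M(s):=L-sD$. Our first assumption is that there is a neutral travelling mode.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} At $\mu=0$ there are $\omega_*,k_*>0$ such that $k_*^2$ is a simple root of $s\mapsto\det(\ii\omega_*-M(s))$. Moreover, for $j\in\Z$ and $s\geq0$, the matrix $\ii j\omega_*-M(s)$ is singular only if $j=\pm1$ and $s=k_*^2$.
\end{enumerate}
For $(\omega,\mu)$ close to $(\omega_*,0)$, the root continues to a simple root $\kappa=\kappa(\omega,\mu)\in\C$, and
\begin{equation}\label{eq:pole}
(\ii\omega-M(s))^{-1}=\frac{q\,p}{s-\kappa}+R(s).
\end{equation}
Here $q$ is a column vector with $|q|=1$, $p$ is a row vector, both depend smoothly on $(\omega,\mu)$, and $R$ has no poles close to $[0,\infty)$. Two complex numbers $n_1$ and $n_2$ describe the cubic self- and cross-interaction of counter-propagating neutral modes. They are given explicitly in \eqref{eq:n}. Our second assumption is the following.
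\begin{enumerate}[label=(H\arabic*),start=2]
\item\label{H2} At $(\omega_*,0)$ we have $\Im n_1\neq0$, and $\gamma:=\Im n_2/\Im n_1$ takes a value $\gamma_*\ne1$.
\end{enumerate}
We define a signed wave number $k$ and a real detuning $\nu$ by
\begin{equation}\label{eq:nu}
\kappa=k^2-\ii k\nu,\qquad k\Im n_1<0 .
\end{equation}
Then $\nu$ vanishes at $(\omega_*,0)$. It is the small parameter of this paper.

\begin{remark}
Hypothesis \ref{H1} does not require the equilibrium to be close to an instability. It also holds at the edge of a wide band of unstable oscillatory modes. In that case, $\nu$ is made small by the choice of the frequency $\omega$, while the system \eqref{eq:rd} is kept fixed.
\end{remark}

\subsection{Main results of the paper}

We obtain the following results.
\begin{itemize}
\item Under \ref{H1} and \ref{H2}, for every $m\geq0$ and all $(\omega,\mu)$ close to $(\omega_*,0)$ with $\nu>0$, the system \eqref{eq:rd} has an $m$-armed spiral wave or target pattern, see Theorem \ref{thm:main}.
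\item The hypotheses hold for generic two-component systems with $\tr L>0$ and $\det M(s)>0$ for $s\ge0$, see Corollary \ref{cor:two}. We verify them for the FitzHugh--Nagumo system and the Brusselator.
\item Spiral waves and target patterns bifurcate at every Turing--Hopf instability which has a non-zero group velocity and satisfies \ref{H2}. For $\gamma_*>1$, we determine the logarithmic amplitude of their core, see Corollary \ref{cor:TH}.
\end{itemize}
All these solutions have small amplitude, and they exist for intervals of frequencies. We prove no stability result, and we do not treat the large-amplitude spirals of excitable media, see Section \ref{sec:discussion}.

\para{Radial amplitude equations}
The guiding idea comes from Hilder and Kuehn \cite{HK25}, who study a stationary and a travelling mode on the line. Since the phase velocities of the two modes differ, their phase-dependent interactions can be moved to higher order. Since transport dominates diffusion in their fast fronts, the moduli of such a front solve a planar first-order system. We apply this mechanism to the incoming and the outgoing cylindrical wave of a single frequency. Their rescaled intensities $X$ and $Y$ solve, up to controlled errors,
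\begin{equation}\label{eq:formal}
X'=X\Big(\nu-X-\gamma Y-\frac1r\Big),\qquad Y'=Y\Big(-\nu+Y+\gamma X-\frac1r\Big).
\end{equation}
Without the terms $1/r$, this is the symmetric case of the system for the radii in \cite{HK25}.

\para{Connecting the core to the far field}
Regularity at the origin forces $X\approx Y\approx\delta/r$ with one free parameter $\delta$, whereas the wave trains are the equilibria $(\nu,0)$ and $(0,\nu)$. The decay $1/r$ is just not integrable. Hence, the cubic terms act on the whole range $1\ll r\ll1/\nu$, with $\log r$ playing the role of time. For $\gamma>1$, they separate $X$ from $Y$ and drive $rY$ to blow-up at $\log r\approx T_\gamma/\delta$, where
\begin{equation}\label{eq:T}
T_\gamma:=\frac{\sqrt\pi}{2}\,\frac{\Gamma(1+\beta)}{\Gamma(\frac12+\beta)},\qquad\beta:=\frac1{1+\gamma}.
\end{equation}
To reach $(0,\nu)$, this has to happen at $r\approx1/\nu$, which selects $\delta\approx T_\gamma/|\log\nu|$. For $\gamma<1$, the equilibrium $(\nu,0)$ is attracting, and every sufficiently small $\delta$ gives a connection.

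\subsection{Related results}

In $\lambda$--$\omega$ systems and the complex Ginzburg--Landau equation, the gauge symmetry reduces spirals and targets to an ordinary differential equation, see \cite{CNR78,Gre80,KH81,Hag82} and, for the selected wave number, \cite{ABS25}. The closest earlier results for general systems are due to Scheel. He constructed spiral waves near a Hopf bifurcation in \cite{Sch98}, and radial patterns near stationary and Hopf bifurcations in \cite{Sch03}. See \cite{Jar22} for a normal form in media with nonlocal coupling, and \cite{GKS00} for bifurcations on a bounded disc. In \cite{Sch98}, the spatial eigenvalues of the oscillatory mode are close to zero. Here they are close to $\pm\ii k_*$, which leads to \eqref{eq:formal} instead of a Ginzburg--Landau equation.

The small wave trains at the edge of an unstable band were found by Kopell and Howard \cite{KH73}. In one space dimension, time-periodic solutions near an oscillatory instability were described by spatial dynamics in \cite{IM91}, and sources and sinks between counter-propagating waves were studied on the level of amplitude equations in \cite{HSS99}. Formulas for the cubic coefficients at a wave instability are also given in \cite{VC26}.

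We borrow two further techniques. Our reduction uses a cut-off and a contraction in exponentially weighted spaces, in the spirit of the centre manifolds without a phase space in \cite{FS18}. The splitting into a Bessel core and a far field follows \cite{Sch03,LS09}. Apart from Example \ref{ex:brus}, the proofs do not rely on results from the works cited above.

\subsection{Outline}

In Section \ref{sec:reduction}, we reduce \eqref{eq:rd} to a scalar equation, from which we derive \eqref{eq:formal} with error bounds in Section \ref{sec:amplitude}. Section \ref{sec:trains} identifies the possible far fields, and Section \ref{sec:shooting} contains the shooting argument. We return to \eqref{eq:rd} in Section \ref{sec:full} and close with open questions in Section \ref{sec:discussion}. Appendix \ref{app:kernel} proves a kernel estimate and Appendix \ref{app:coefficients} lists the coefficients.

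Throughout, \ref{H1} and \ref{H2} hold, $m$ is fixed, and $(\omega,\mu)$ is close to $(\omega_*,0)$ with $\nu>0$. Constants $c,C>0$ do not depend on $(\omega,\mu)$ or on the solution. The symbol $o(1)$ refers to the limit $(\omega,\mu)\to(\omega_*,0)$.

\section{Reduction to a nonlocal Helmholtz equation}\label{sec:reduction}

Setting $u(t,x)=U(x,\omega t)$ with $U$ being $2\pi$-periodic in $\tau=\omega t$, we obtain
\begin{equation}\label{eq:periodic}
(\omega\partial_\tau-D\Delta-L)U=g(U).
\end{equation}
We invert the left-hand side up to the pole in \eqref{eq:pole}. Let $\Gcal$ be the Fourier multiplier which acts on $\ee^{\ii\xi\cdot x+\ii j\tau}$ by
\[
S(\xi,j):=(\ii j\omega-M(|\xi|^2))^{-1}\quad (j\neq\pm1),\qquad S(\xi,1):=R(|\xi|^2),\qquad S(\xi,-1):=\overline{S(\xi,1)} .
\]

\begin{lemma}\label{lem:kernel}
There is $\eta>0$ such that $\Gcal$ is the convolution with a real kernel $K$ on $\R^2\times\mathbb{S}^1$ which satisfies $\iint|K(x,\tau)|\ee^{8\eta|x|}\dd x\dd\tau\le C$.
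\end{lemma}

The proof is given in Appendix \ref{app:kernel}. For $x_0\in\R^2$ and $0\le j\le8$, it follows that $\Gcal$ is uniformly bounded on continuous functions with respect to the norms
\[
\|U\|_{x_0,j}:=\sup_{x,\tau}\ee^{-j\eta|x-x_0|}|U(x,\tau)| .
\]
We use the same norms for functions of $x$ alone.

Let $\tilde g(U):=\chi(|U|/\varrho)g(U)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\tilde g$ is globally Lipschitz with constant $C\varrho$. For small $\varrho$ and every continuous $w:\R^2\to\C$ with $\|w\|_{0,1}<\infty$, the equation
\[
U=U_1+\Gcal\tilde g(U),\qquad U_1:=wq\ee^{\ii\tau}+c.c.,
\]
has a unique solution $U=U[w]$ with $\|U\|_{0,1}<\infty$, by contraction. With $[V]_1:=\frac1{2\pi}\int_0^{2\pi}V\ee^{-\ii\tau}\dd\tau$ and $U_2:=\Gcal g_2(U_1,U_1)$, we define
\[
\Ncal(w):=-p\,[\tilde g(U[w])]_1,\qquad
\Ncal_3(w):=-p\,[2g_2(U_1,U_2)+g_3(U_1,U_1,U_1)]_1 .
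\]
The reduced equation is
\begin{equation}\label{eq:helmholtz}
(\Delta+k^2)w=\ii k\nu w+\Ncal(w).
\end{equation}
By uniqueness, $w\mapsto U[w]$ and $\Ncal$ commute with Euclidean motions, and
\[
U[\ee^{\ii\theta}w](x,\tau)=U[w](x,\tau+\theta),\qquad\Ncal(\ee^{\ii\theta}w)=\ee^{\ii\theta}\Ncal(w).
\]
The map $\Ncal_3$ comes from a real trilinear form. Its value at $x_0$ on a triple $(w_1,w_2,w_3)$ is bounded by $C\prod_i\|w_i\|_{x_0,j_i}$ whenever $j_1+j_2+j_3\le8$.

\begin{lemma}\label{lem:reduction}
The following statements hold for small $\varrho$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $j\in\{\frac12,1\}$, the maps $w\mapsto U[w]$ and $\Ncal$ are Lipschitz with respect to $\|\cdot\|_{x_0,j}$, with constants $C$ and $C\varrho$, respectively. Here $C$ does not depend on $\varrho$.
\item For fixed $\varrho$, we have $\|U[w]-U_1\|_{x_0,2}\le C\|w\|_{x_0,1}^2$ and
\[
|(\Ncal-\Ncal_3)(w)-(\Ncal-\Ncal_3)(\tilde w)|(x_0)\le C\big(\|w\|_{x_0,1}+\|\tilde w\|_{x_0,1}\big)^3\|w-\tilde w\|_{x_0,1}.
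\]
\item If $w$ solves \eqref{eq:helmholtz} and $\|w\|_\infty$ is sufficiently small, then $U[w]$ is a smooth solution of \eqref{eq:periodic} with bounded derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the contraction. For (ii), we note that, globally in $U$, the derivatives of $\tilde g$, $\tilde g-g_2$ and $\tilde g-g_2-g_3$ are bounded by $C|U|$, $C|U|^2$ and $C|U|^3$, respectively. Say that a quantity has order $n$ if it vanishes at $w=0$ and its values at $w$ and $\tilde w$ differ in $\|\cdot\|_{x_0,n}$ by at most $C(\|w\|_{x_0,1}+\|\tilde w\|_{x_0,1})^{n-1}\|w-\tilde w\|_{x_0,1}$. Orders add under products. By (i), $U$ has order $1$. Therefore, $V:=U-U_1=\Gcal\tilde g(U)$ has order $2$, and
\[
V-U_2=\Gcal\big((\tilde g-g_2)(U)+g_2(V,U+U_1)\big)
\]
has order $3$. Consequently,
\begin{multline*}
\tilde g(U)-g_2(U_1,U_1)-2g_2(U_1,U_2)-g_3(U_1,U_1,U_1)\\
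=(\tilde g-g_2-g_3)(U)+g_2(V,V)+2g_2(U_1,V-U_2)+\big(g_3(U,U,U)-g_3(U_1,U_1,U_1)\big)
\end{multline*}
has order $4$. Since $[g_2(U_1,U_1)]_1=0$, this proves (ii).

In (iii), we have $|U|\le\varrho$ by (i), so that $\tilde g(U)=g(U)$. All harmonics $j\neq\pm1$ of \eqref{eq:periodic} hold by the definition of $\Gcal$. From \eqref{eq:pole}, we get $(\ii\omega-M(s))q=(s-\kappa)Dq$ and $(\ii\omega-M(s))R(s)=1-Dqp$. Hence, the first harmonic of the left-hand side of \eqref{eq:periodic} is
\[
-Dq(\Delta+\kappa)w+(1-Dqp)[g(U)]_1=[g(U)]_1,
\]
where we used \eqref{eq:nu} and \eqref{eq:helmholtz}. So $U$ is a bounded distributional solution, and parabolic regularity completes the proof.
\end{proof}

\section{Radial amplitude equations and their justification}\label{sec:amplitude}

We now insert $w=W(r)\ee^{\ii m\phi}$ into \eqref{eq:helmholtz}. By equivariance, the right-hand side has the form $F(r)\ee^{\ii m\phi}$, where $F$ depends nonlocally on $W$. Thus,
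\begin{equation}\label{eq:bessel}
W''+\frac{W'}r+\Big(k^2-\frac{m^2}{r^2}\Big)W=F .
\end{equation}
We split $W$ into two counter-propagating waves by
\[
W=A+B,\qquad W'+\frac W{2r}=\ii k(A-B),\qquad h:=(|A|^2+|B|^2)^{1/2}.
\]
With $\tilde F:=F+(m^2-\frac14)W/r^2$, equation \eqref{eq:bessel} becomes
\begin{equation}\label{eq:AB}
A'=\Big(\ii k-\frac1{2r}\Big)A+\frac{\tilde F}{2\ii k},\qquad
B'=\Big(-\ii k-\frac1{2r}\Big)B-\frac{\tilde F}{2\ii k}.
\end{equation}
The following observation allows us to estimate the nonlocal terms by local quantities.

\begin{lemma}\label{lem:slow}
Let $h\ge0$ be continuous on a closed interval $I$ and differentiable where it is positive, with $h(s)=\Ocal(\ee^{\eta|s|/2})$. Set $H(r):=\sup_{s\in I}\ee^{-\eta|r-s|}h(s)$. If $|h'|\le\frac\eta2H$ wherever $h>0$, then $H=h$.
\end{lemma}

\begin{proof}
Suppose that $H(r)>h(r)$. The supremum is attained at some $s\neq r$ with $h(s)>0$. We have $H(s)\le\ee^{\eta|r-s|}H(r)=h(s)$. For $t$ between $s$ and $r$, we also have $h(t)\le\ee^{\eta|r-t|}H(r)=\ee^{-\eta|t-s|}h(s)$. Hence $|h'(s)|\ge\eta h(s)\geq\eta H(s)$, which is a contradiction.
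\end{proof}

\subsection{Solutions which are regular at the core}

In terms of the Bessel functions $J_m$ and $Y_m$, a right inverse of the left-hand side of \eqref{eq:bessel} is
\[
\Tcal F(r):=\frac\pi2\Big(Y_m(|k|r)\int_0^rJ_m(|k|s)F(s)s\dd s-J_m(|k|r)\int_1^rY_m(|k|s)F(s)s\dd s\Big).
\]
The standard asymptotics of $J_m$ and $Y_m$ at $0$ and $\infty$ give
\begin{equation}\label{eq:Tbound}
|\Tcal F(r)|+|(\Tcal F)'(r)|\le C\Big(\sup_{[0,1]}|F|+\int_0^r|F(s)|\dd s\Big),
\end{equation}
and $\Tcal F(r)=\Ocal(r)$ at $r=0$ if $m\ge1$. In particular, $\Tcal F(r)\ee^{\ii m\phi}$ is locally Lipschitz on $\R^2$, so that no singular term is produced at the origin. For $\eps>0$, we consider
\begin{equation}\label{eq:core}
W=\eps J_m(|k|r)+\Tcal F .
\end{equation}

\begin{lemma}\label{lem:family}
One can fix $\varrho$ and $R_0\ge1$ such that the following holds. For every $\eps>0$, equation \eqref{eq:core} has a solution with $\|w\|_{0,1/2}\le C\eps$, which solves \eqref{eq:helmholtz} and depends continuously on $\eps$ in $C^1_{\mathrm{loc}}$. For $r,s\ge R_0$ and $x_0=(r,0)$, it satisfies
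\begin{equation}\label{eq:local}
0<h(s)\le\ee^{\eta|r-s|}h(r),\qquad\|w\|_{x_0,1}\le Ch(r),\qquad|F(r)|\le C(\nu+h(r)^2)h(r).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Tbound} and Lemma \ref{lem:reduction}(i), the map $W\mapsto\Tcal F$ has Lipschitz constant $C(\varrho+\nu)$ with respect to $\|\cdot\|_{0,1/2}$, and the same bound holds for $(\Tcal F)'$. This gives existence and continuity, as well as $h(s)\le C\eps\ee^{\eta s/2}$ for $s\ge1$.

By \eqref{eq:AB}, we can fix $R_0$ such that $|h'|\le\frac\eta4h+C|F|$ for $r\ge R_0$. The function $J_m$ has no double zeros in $(0,\infty)$. So, for small $\varrho+\nu$, we have $h(R_0)\ge c\eps$ and $|W|\le C\eps$ on $[0,R_0]$, with constants independent of $\varrho$. Let $H$ be as in Lemma \ref{lem:slow} with $I=[R_0,\infty)$. It follows that $\|w\|_{x_0,1}\le CH(r)$, and hence $|F(r)|\le C(\varrho+\nu)H(r)$. We now fix $\varrho$ so small that $|h'|\le\frac\eta2H$. Then $H=h$, which proves the first two statements in \eqref{eq:local}. The third follows from Lemma \ref{lem:reduction}(ii) if $h(r)\le1$, and from Lemma \ref{lem:reduction}(i) otherwise.
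\end{proof}

\subsection{Removal of the oscillatory terms}

Close to $x_0=(r,0)$, we compare $w$ with the plane waves
\begin{equation}\label{eq:w0}
w^0(x_0+y):=A(r)\ee^{\ii ky_1}+B(r)\ee^{-\ii ky_1}.
\end{equation}
As computed in Appendix \ref{app:coefficients}, the value of $\ii k\nu w^0+\Ncal_3(w^0)$ at $x_0$ is
\[
P(A,B):=\ii k\nu(A+B)+n_1(|A|^2A+|B|^2B)+n_2(|B|^2A+|A|^2B)+n_3(A^2\bar B+B^2\bar A).
\]
Each monomial $\mathfrak m$ in $P$ oscillates like $\ee^{\ii jkr}$ with $j\in\{\pm1,\pm3\}$, where $A$ and $\bar B$ count as $+1$ and $B$ and $\bar A$ count as $-1$. We define $\hat A$ by subtracting $a\mathfrak m/(\ii(j-1)k)$ from $A$ for each term $a\mathfrak m$ of $P/(2\ii k)$ with $j\ne1$. Likewise, we define $\hat B$ by subtracting $a\mathfrak m/(\ii(j+1)k)$ from $B$ for each term $a\mathfrak m$ of $-P/(2\ii k)$ with $j\ne-1$. This polynomial change of variables commutes with multiplication by $\ee^{\ii\theta}$, and it is the identity up to $\Ocal(\nu+h^2)$ in $C^1$. Finally, we set
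\[
X:=\frac{|\Im n_1|}{|k|}|\hat A|^2,\qquad Y:=\frac{|\Im n_1|}{|k|}|\hat B|^2,\qquad E:=(\nu+X+Y)^{3/2}+r^{-2}.
\]

\begin{proposition}\label{prop:amplitude}
There is $h_0>0$ such that, at every $r\ge2R_0$ with $h(r)\le h_0$, the solutions from Lemma \ref{lem:family} satisfy $ch^2\le X+Y\le Ch^2$ and
\begin{equation}\label{eq:nf}
\begin{split}
\hat A'&=\Big(\ii k-\frac1{2r}+\frac\nu2+\frac{n_1|\hat A|^2+n_2|\hat B|^2}{2\ii k}\Big)\hat A+\Ocal(hE),\\
\hat B'&=\Big(-\ii k-\frac1{2r}-\frac\nu2-\frac{n_1|\hat B|^2+n_2|\hat A|^2}{2\ii k}\Big)\hat B+\Ocal(hE).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{eq:XY}
\begin{split}
X'&=X\big(\nu-X-\gamma Y-r^{-1}\big)+\Ocal\big((X+Y)E\big),\\
Y'&=Y\big(-\nu+Y+\gamma X-r^{-1}\big)+\Ocal\big((X+Y)E\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $h=h(r)$ and $\sigma:=r^{-1}+\nu+h^2$. Let $|y|\le r/2$, and let $(s,\phi)$ be the polar coordinates of $x_0+y$. Then $s\ge R_0$, $|s-r-y_1|\le C|y|^2/r$ and $|\phi|\le C|y|/r$. Integrating \eqref{eq:AB} with the help of \eqref{eq:local} gives
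\[
\big|W(s)-A(r)\ee^{\ii k(s-r)}-B(r)\ee^{-\ii k(s-r)}\big|\le C|y|\ee^{3\eta|y|}\sigma h .
\]
For $|y|\ge r/2$, we use $|w-w^0|(x_0+y)\le Ch\ee^{\eta|y|}\le Ch\ee^{2\eta|y|}/r$. Together, these bounds show $\|w-w^0\|_{x_0,4}\le C\sigma h$. The trilinear estimate and Lemma \ref{lem:reduction}(ii) therefore yield
\[
\tilde F=P(A,B)+\Ocal(\sigma h^3+h^4+hr^{-2}).
\]
By \eqref{eq:AB} and \eqref{eq:local}, a monomial of degree $n$ satisfies $\mathfrak m'=\ii jk\mathfrak m+\Ocal(\sigma h^n)$. Hence, the change of variables removes the non-resonant terms at the cost of an error $\Ocal(\sigma(\nu+h^2)h)$. Replacing $(A,B)$ by $(\hat A,\hat B)$ in the remaining terms produces an error of the same size. All these errors are $\Ocal(hE)$, which proves \eqref{eq:nf}. Equation \eqref{eq:XY} follows since $\Im n_1/k<0$.
\end{proof}

Since $h$ is continuous, the condition $h\le h_0$ is preserved along a solution for as long as $X+Y$ remains small. We use this without further mention. To specify initial values for \eqref{eq:XY}, we put
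\begin{equation}\label{eq:scales}
\Lambda:=|\log\nu|,\qquad r_1:=(\log\Lambda)^{1/2},\qquad\delta:=\frac{|\Im n_1|}{2\pi k^2}\,\eps^2 .
\end{equation}

\begin{lemma}\label{lem:initial}
Fix $C_0>0$. Uniformly for $0<\delta\le C_0/\Lambda$, we have $W=\eps J_m(|k|r)+o(\eps)$ on $[0,r_1]$, and both $r_1X(r_1)$ and $r_1Y(r_1)$ are equal to $\delta(1+o(1))$.
\end{lemma}

\begin{proof}
For $r\le r_1$, we have $\|w\|_{(r,0),1}\le C\eps\ee^{\eta r/2}\le\eps\Lambda^{o(1)}$. Thus, $|F(r)|\le\eps\Lambda^{-1+o(1)}$ by Lemma \ref{lem:reduction}(ii). By \eqref{eq:Tbound}, the same bound holds for $\Tcal F$ and its derivative on $[0,r_1]$. Since $r_1\to\infty$, the asymptotics of $J_m$ show that $|A(r_1)|^2$ and $|B(r_1)|^2$ are equal to $\eps^2(1+o(1))/(2\pi|k|r_1)$.
\end{proof}

\section{Modulation dynamics -- wave trains}\label{sec:trains}

In this section, we show that a solution which stays close to $(X,Y)=(0,\nu)$ or $(\nu,0)$ for large $r$ converges to an exact wave train. We first consider solutions of \eqref{eq:helmholtz} which depend only on $x_1$. For these, we define $A,B,\hat A,\hat B,X,Y$ as before, with $r$ replaced by $x_1$ and with all terms containing $1/r$ omitted.

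\begin{proposition}\label{prop:liouville}
There is $\alpha_0>0$ with the following property. Every solution $w=w(x_1)$ of \eqref{eq:helmholtz} with $h\le h_0$ and $X+|Y-\nu|\le\alpha_0\nu$ on $\R$ has the form $w=\rho\,\ee^{\ii(\ell x_1+\theta_0)}$. The numbers $\rho>0$ and $\ell=-k+\Ocal(\nu)$ depend only on $(\omega,\mu)$.
\end{proposition}

\begin{proof}
Let $w$ be such a solution, and let $\tilde w$ be another one or zero. Both are $\Ocal(\nu^{1/2})$. Put $d:=|(A,B)-(\tilde A,\tilde B)|$. By \eqref{eq:AB} and Lemma \ref{lem:reduction}(ii), we have $|d'(x_1)|\le C\nu\sup_s\ee^{-\eta|x_1-s|}d(s)$ wherever $d>0$. Lemma \ref{lem:slow} gives
\begin{equation}\label{eq:d}
d(s)\le\ee^{\eta|x_1-s|}d(x_1)\qquad\text{for all } x_1,s\in\R.
\end{equation}
Fix $x_0=(x_1,0)$ and let $v:=w-w^0$, with $w^0$ as in \eqref{eq:w0}. Integrating \eqref{eq:AB} yields $\|v\|_{x_0,1}\le C\nu^{3/2}$ and $\|v-\tilde v\|_{x_0,2}\le C\nu d(x_1)$. By trilinearity, the values of $\Ncal_3(w)-\Ncal_3(w^0)$ and $\Ncal_3(\tilde w)-\Ncal_3(\tilde w^0)$ at $x_0$ differ by at most $C\nu^2d(x_1)$. In view of Lemma \ref{lem:reduction}(ii), the remainders $F-P(A,B)$ of the two solutions therefore differ by at most $C\nu^{3/2}d(x_1)$. The change to $(\hat A,\hat B)$ leaves additional polynomial terms with Lipschitz constant $\Ocal(\nu^2)$. Hence, $(\hat A,\hat B)$ solves \eqref{eq:nf} without the terms $1/(2r)$, with a remainder $\Rcal$ which satisfies
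\begin{equation}\label{eq:R}
|\Rcal-\tilde\Rcal|\le C\nu^{3/2}d,\qquad|\Rcal|\le C\nu^2 .
\end{equation}
The second bound is the case $\tilde w=0$ of the first.

From now on, let $\tilde w\neq0$. We introduce $b:=|\hat B|$ and $z:=\hat A\ee^{-\ii\arg\hat B}$, which do not change if $w$ is multiplied by a constant phase. They solve
\[
b'=\tfrac12(-\nu+Y+\gamma X)b+\Rcal_b,\qquad z'=\big(\tfrac12(\nu-X-\gamma Y)+\ii\Omega\big)z+\Rcal_z,
\]
where $\Omega$ is a real affine function of $(X,Y)$ with bounded coefficients. Let $\Theta:=\sup_\R(|b-\tilde b|+|z-\tilde z|)$. At any given point, we may rotate $\tilde w$ so that the two arguments of $\hat B$ agree. Then $d\le C\Theta$ at this point. Since $b\geq c\nu^{1/2}$, the bounds \eqref{eq:R} show that $\Rcal_b$ and $\Rcal_z$ differ between the two solutions by at most $C\nu^{3/2}\Theta$. Using $|z|,|\tilde z|\le C(\alpha_0\nu)^{1/2}$, we obtain
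\begin{align*}
(b-\tilde b)'&=\nu(b-\tilde b)+\Ocal\big((\alpha_0^{1/2}+\nu^{1/2})\nu\Theta\big),\\
(z-\tilde z)'&=\big(\tfrac12(1-\gamma)\nu+\ii\Omega\big)(z-\tilde z)+\Ocal\big((\alpha_0^{1/2}+\nu^{1/2})\nu\Theta\big).
\end{align*}
Both differences are bounded on $\R$, and $\gamma_*\neq1$. Integrating from $+\infty$ or $-\infty$, according to the sign of the linear rate, gives $\Theta\le C(\alpha_0^{1/2}+\nu^{1/2})\Theta$. Hence $\Theta=0$ if $\alpha_0$ is small, and \eqref{eq:d} shows that $\tilde w$ is a constant phase times $w$.

Applying this to the translates of $w$, we find that $w$ is an exponential $\rho\,\ee^{\ii(\ell x_1+\theta_0)}$, and that $\rho$ and $\ell$ are unique. Equation \eqref{eq:helmholtz} gives $\ell^2=k^2+\Ocal(\nu)$, and $|A|<|B|$ determines the sign of $\ell$.
\end{proof}

The reflection $x_1\mapsto-x_1$ exchanges $X$ and $Y$. So Proposition \ref{prop:liouville} also holds near $(X,Y)=(\nu,0)$, with $\ell=k+\Ocal(\nu)$.

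\begin{proposition}\label{prop:farfield}
Let $w$ be a solution from Lemma \ref{lem:family} with $\|w\|_\infty=o(1)$ and $h\le h_0$ on $[r_1,\infty)$. Assume that
\begin{equation}\label{eq:limsup}
\limsup_{r\to\infty}\,(X+|Y-\nu|)=o(\nu)\qquad\text{or}\qquad\limsup_{r\to\infty}\,(|X-\nu|+Y)=o(\nu).
\end{equation}
Then $u(t,x)=U[w](x,\omega t)$ solves \eqref{eq:rd} and satisfies \eqref{eq:spiral}, with $\ell=-k+\Ocal(\nu)$ in the first case and $\ell=k+\Ocal(\nu)$ in the second. Moreover,
\begin{equation}\label{eq:uinf}
u_\infty(\tau)=\rho q\ee^{\ii\tau}+c.c.+\Ocal(\rho^2),\qquad\rho^2=\frac{k_*\nu}{|\Im n_1|}(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduction}(iii) and equivariance, $u=u_*(r,\omega t+m\phi)$ is a smooth solution, where $u_*(r,\tau):=U[w]((r,0),\tau)$. The functions $W$, $W'$ and $W''$ are bounded on $[1,\infty)$. Thus, every sequence $r_n\to\infty$ has a subsequence along which $w((r_n,0)+\cdot)$ converges in $C^1_{\mathrm{loc}}$, and hence in $\|\cdot\|_{0,1}$, to a function of $x_1$ alone. By Lemma \ref{lem:reduction}(i), the limit solves \eqref{eq:helmholtz}. By Proposition \ref{prop:liouville}, it is a constant phase times $w_\infty:=\rho\,\ee^{\ii\ell x_1}$, and \eqref{eq:limsup} gives the value of $\rho$.

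It follows that $|W|\to\rho$, that $\theta:=\arg W$ satisfies $\theta'\to\ell$, and that $\ee^{-\ii\theta(r)}w((r,0)+\cdot)\to w_\infty$ in $\|\cdot\|_{0,1}$. Set $u_\infty(\tau):=U[w_\infty](0,\tau)$. By Lemma \ref{lem:reduction}, $u_\infty(\omega t+\ell x_1)$ solves \eqref{eq:rd}, formula \eqref{eq:uinf} holds, and $u_*(r,\cdot)-u_\infty(\cdot+\theta(r))\to0$ uniformly. Since $\partial_\tau^2u_*$ is bounded, the convergence also holds in $C^1$.
\end{proof}

\section{Modulation dynamics -- orbits connecting the core to a wave train}\label{sec:shooting}

It remains to choose $\eps$, or equivalently $\delta$, such that \eqref{eq:limsup} holds. Only the estimates \eqref{eq:XY} and the continuous dependence on $\delta$ are used here.

\subsection{\texorpdfstring{The case $\gamma_*>1$}{Strong cross-interaction}}

We begin with the system which governs the range $1\ll r\ll1/\nu$. It reads
\begin{equation}\label{eq:limit}
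\frac{\mathrm dZ_0}{\mathrm ds}=-(1+\gamma_*Q_0),\qquad\frac{\mathrm dQ_0}{\mathrm ds}=-(1+\gamma_*)\frac{Q_0(1+Q_0)}{Z_0},\qquad Z_0(0)=Q_0(0)=1 .
\end{equation}
With $\beta=1/(1+\gamma_*)$, its solution satisfies $Z_0=Q_0^\beta\big((1+Q_0)/2\big)^{1-2\beta}$. So $Q_0$ and $Z_0$ decrease to zero, which they reach at the time
\[
\int_0^1\frac{\beta Z_0\dd Q_0}{Q_0(1+Q_0)}=\beta\,2^{2\beta-1}\int_0^1\frac{Q^{\beta-1}}{(1+Q)^{2\beta}}\dd Q=\beta\,2^{2\beta-2}\frac{\Gamma(\beta)^2}{\Gamma(2\beta)}=T_{\gamma_*}=:T,
\]
by the duplication formula and \eqref{eq:T}. Since $1\le-\mathrm dZ_0/\mathrm ds\le1+\gamma_*$, we have
\begin{equation}\label{eq:Z0}
T-s\le Z_0(s)\le(1+\gamma_*)(T-s)\qquad\text{for } 0\le s<T .
\end{equation}

\begin{proposition}\label{prop:sink}
If $\gamma_*>1$, there is $\delta=(T+o(1))/\Lambda$ such that the first alternative in \eqref{eq:limsup} holds and $\sup_{r\ge r_1}h=o(\eps)$.
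\end{proposition}

\begin{proof}
Fix $\alpha\in(2/(1+\gamma_*),1)$, and let $\delta\in[T/(2\Lambda),2T/\Lambda]$. By Lemma \ref{lem:initial}, at $r=r_1$ the solution lies in the strip
\begin{equation}\label{eq:strip}
\alpha\nu<Y<2\nu+\frac2r .
\end{equation}
Let $r_e=r_e(\delta)\in(r_1,\infty]$ be the first radius at which \eqref{eq:strip} fails. All estimates below hold for $r_1\le r\le r_e$, uniformly in $\delta$.

\emph{Step 1: the ratio $Q:=X/Y$.} As long as $Q\le2$, we have $X+Y=o(1)$ and
\[
E\le C(Y^{3/2}+r^{-2})=o(\nu+r^{-1}).
\]
Moreover, \eqref{eq:XY} gives
\begin{equation}\label{eq:Q}
Q'=Q\big(2\nu-(1+\gamma)(1+Q)Y\big)+\Ocal(E),\qquad(\log rY)'=-\nu+(1+\gamma Q)Y+\Ocal(E).
\end{equation}
By the choice of $\alpha$, the first equation implies $Q'\le-cYQ+C(Y^{3/2}+r^{-2})$. Since $\sup Y=o(1)$ and $r_1\to\infty$, integration yields
\begin{equation}\label{eq:Qbound}
Q(r)\le\exp\Big(-c\int_{r_1}^rY\Big)+o(1).
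\end{equation}
In particular, $Q\le2$ holds up to $r_e$. The second equation in \eqref{eq:Q} gives $\log(rY/\delta)\le C\int_{r_1}^rY+o(1)$. Hence, there is a constant $C_1$ such that $Q\le(1-\alpha)/(2\gamma)$ whenever $rY\ge C_1\delta$.

\emph{Step 2: exits are transverse.} On the upper boundary of \eqref{eq:strip}, which is decreasing in $r$, we have
\[
(\log Y)'\ge\nu+r^{-1}-o(\nu+r^{-1})>0 .
\]
On the lower boundary, Step 1 shows that $\gamma X\le(1-\alpha)\nu/2$ or $\gamma X\le2\gamma C_1\delta/r=o(r^{-1})$. In both cases,
\[
(\log Y)'\le-\tfrac12(1-\alpha)\nu-r^{-1}+o(\nu+r^{-1})<0 .
\]
Since $Y$ is continuous in $(r,\delta)$, the values of $\delta$ with an upper exit and those with a lower exit form disjoint, relatively open sets.

\emph{Step 3: both exits occur.} Let $r_2:=\delta^{1/2}/\nu$ and consider $r_1\le r\le\min\{r_e,r_2\}$. On this interval, $E\le C(r^{-3/2}+\nu^{3/2})$, so that $\int(\nu+E)\dd r=o(1)$. We introduce
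\[
s:=\delta\log(r/r_1),\qquad Z:=\frac\delta{rY},
\]
and note that $r_2$ corresponds to $s=\delta\Lambda+o(1)$. By \eqref{eq:Q}, we have $Z'=(\nu+\Ocal(E))Z-\delta(1+\gamma Q)/r$. Hence $Z\le1+o(1)$, and as functions of $s$,
\[
Z=1-\int_0^s(1+\gamma Q)+o(1),\qquad Q=1-\int_0^s(1+\gamma)\frac{Q(1+Q)}Z+o(1).
\]
Fix a small $\zeta>0$. By Gronwall's inequality and \eqref{eq:Z0}, we have $(Z,Q)=(Z_0,Q_0)+o(1)$ for $s\le T-\zeta$. For $s\ge T-\zeta$, it follows that
\[
0<Z(s)\le(1+\gamma_*)\zeta-(s-T+\zeta)+o(1).
\]
As $\zeta$ is arbitrary, this shows that $s\le T+o(1)$ on the whole interval.

Suppose that $\delta\Lambda\ge T+\zeta$. Then $r_e<r_2$ and $\log r_e\le\Lambda T/(T+\zeta)+o(\Lambda)$. Therefore $Y(r_e)\ge\delta/(2r_e)>\nu$, and the exit is an upper one.

Suppose instead that $\delta\Lambda\le T-\zeta$. Then $Z\ge\zeta/2$, that is, $rY\le2\delta/\zeta$, on the whole interval. This excludes an upper exit there. It also excludes $r_e\geq r_2$, which would give $Y(r_2)\le2\delta^{1/2}\nu/\zeta<\alpha\nu$. So the exit is a lower one.

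Since the interval of values of $\delta$ is connected, there is a $\delta$ with $r_e=\infty$. By the two cases just discussed, every such $\delta$ satisfies $\delta\Lambda=T+o(1)$.

\emph{Step 4: properties of the solution.} Let $r_e=\infty$. Then \eqref{eq:Qbound} gives $\limsup_{r\to\infty}Q=o(1)$. Thus, $(\log Y)'=Y-\nu+o(\nu)$ for all sufficiently large $r$. If $|Y-\nu|$ exceeded twice this error at such a radius, then $Y$ would leave the strip. This proves the first alternative in \eqref{eq:limsup}. Finally, for $s\le T/2$ we have $Z\ge c$, and hence $Y\le C\delta/r_1=o(\delta)$. For $s\ge T/2$ we have $r\ge\nu^{-1/3}$, and $Y=o(\delta)$ by \eqref{eq:strip}. Since $Q\le2$, we conclude that $h=o(\eps)$ on $[r_1,\infty)$.
\end{proof}

\subsection{\texorpdfstring{The case $\gamma_*<1$}{Weak cross-interaction}}

In this case, no shooting is necessary.

\begin{proposition}\label{prop:source}
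If $\gamma_*<1$, then for every $\delta\in(0,\nu^2]$ the second alternative in \eqref{eq:limsup} holds and $\sup_{r\ge r_1}h\le C\nu^{1/2}$.
\end{proposition}

\begin{proof}
Fix $\alpha>0$ so small that $6\alpha(1+|\gamma_*|)<1$ and $(1+\gamma_*)(1+\alpha)^2<2$. This time, we set $Q:=Y/X$. As long as $Q\le2$ and $X\le2\nu$, we have $E\le C(\nu^{3/2}+r^{-2})$ and
\[
Q'=Q\big(-2\nu+(1+\gamma)(1+Q)X\big)+\Ocal(E),\qquad(\log X)'=\nu-(1+\gamma Q)X-r^{-1}+\Ocal(E).
\]
By Lemma \ref{lem:initial}, $X(r_1)\le\nu^2$ and $Q(r_1)=1+o(1)$. While $X\le\alpha\nu$, we obtain $Q'\le-\nu Q+CE$, and thus $Q\le\ee^{-\nu(r-r_1)}+o(1)$. In the same range, $(\log X)'\le2\nu$, and $(\log X)'\ge\nu/4$ for large $r$. Hence, $X$ reaches $\alpha\nu$ for the first time at a finite radius $r_3$, and $2\nu(r_3-r_1)\ge\log(\alpha/\nu)\to\infty$. It follows that $Q(r_3)=o(1)$, and that $r^{-1}=o(\nu)$ for $r\ge r_3$.

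For $r\ge r_3$, consider the rectangle $\alpha\nu\le X\le(1+\alpha)\nu$, $0\le Q\le\alpha$. In it, $Q'\le-c\nu Q+o(\nu)$, so that $Q$ remains $o(1)$. Therefore $(\log X)'=\nu-X+o(\nu)$. This shows that the solution never leaves the rectangle and that $\limsup_{r\to\infty}|X-\nu|=o(\nu)$.
\end{proof}

\section{Spiral waves and target patterns in the reaction--diffusion system}\label{sec:full}

We can now state our main result. Recall that $\nu$ is defined in \eqref{eq:nu} and $T_\gamma$ in \eqref{eq:T}.

\begin{theorem}\label{thm:main}
Assume \ref{H1} and \ref{H2}, and let $m\ge0$ be an integer. For all $(\omega,\mu)$ sufficiently close to $(\omega_*,0)$ with $\nu>0$, the system \eqref{eq:rd} has a bounded, smooth solution $u=u_*(r,\omega t+m\phi)$ which is an $m$-armed spiral wave if $m\ge1$ and a target pattern if $m=0$. Its asymptotic wave train satisfies \eqref{eq:uinf} and has the wave number
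\[
\ell=\sgn\big((\gamma_*-1)\Im n_1\big)k_*+o(1).
\]
Moreover, the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\gamma_*>1$, then, uniformly in $(t,x)\in\R\times\R^2$,
\begin{equation}\label{eq:coreamp}
u=\eps J_m(k_*r)\,q\,\ee^{\ii(\omega t+m\phi)}+c.c.+o(\eps),\qquad\eps^2=\frac{2\pi k_*^2\,T_{\gamma_*}+o(1)}{|\Im n_1|\,|\log\nu|}.
\end{equation}
\item If $\gamma_*<1$, there is a one-parameter family of such solutions with $\|u\|_\infty\le C\nu^{1/2}$ for each $(\omega,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w$ from Lemma \ref{lem:family}, with $\delta$ as in Proposition \ref{prop:sink} or Proposition \ref{prop:source}. Together with Lemma \ref{lem:initial}, these results give $\|w\|_\infty\le C\eps$ in the first case and $\|w\|_\infty\le C\nu^{1/2}$ in the second. So Proposition \ref{prop:farfield} applies, and the sign of $\ell$ follows from \eqref{eq:nu}.

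If $\gamma_*>1$, then $W=\eps J_m(k_*r)+o(\eps)$ on $[0,r_1]$, and both $W$ and $\eps J_m(k_*r)$ are $o(\eps)$ on $[r_1,\infty)$. Lemma \ref{lem:reduction}(ii) and \eqref{eq:scales} then yield \eqref{eq:coreamp}. If $\gamma_*<1$, different values of $\delta$ give different solutions, because $U$ determines $w$ through $U_1=U-\Gcal g(U)$, and $w$ determines $\eps$ through \eqref{eq:core}.
\end{proof}

\subsection{Two-component systems away from onset}

In this subsection, the system is fixed and there is no parameter $\mu$.

\begin{corollary}\label{cor:two}
Let $N=2$, $\tr L>0$ and $\det M(s)>0$ for all $s\ge0$. Then \ref{H1} holds with $k_*^2=\tr L/\tr D$ and $\omega_*^2=\det M(k_*^2)$, and \ref{H2} holds for an open and dense set of coefficients $(g_2,g_3)$. Under \ref{H2}, for every $m\ge0$ there is an open interval with endpoint $\omega_*$ such that \eqref{eq:rd} has an $m$-armed spiral wave, or a target pattern, for each frequency $\omega$ in this interval.
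\end{corollary}

\begin{proof}
We have $\det(\ii\omega-M(s))=\det M(s)-\omega^2-\ii\omega\tr M(s)$, and $\tr M(s)$ vanishes only at $s=k_*^2$. At $(s,\omega)=(k_*^2,\omega_*)$, the $s$-derivative of this expression has imaginary part $\omega_*\tr D\ne0$, and its $\omega$-derivative is $-2\omega_*$. This proves \ref{H1}, and also that $\Im\kappa'(\omega_*)\neq0$. Hence, $\nu>0$ on one side of $\omega_*$, and Theorem \ref{thm:main} applies under \ref{H2}.

Condition \ref{H2} is open. The vectors $q$ and $\bar q$ are linearly independent, so $g_3(q,q,\bar q)$ can be prescribed arbitrarily. By \eqref{eq:n}, a small change of $g_3$ can therefore shift $(\Im n_1,\Im n_2)$ by $(t,2t)$ for any small $t\in\R$. This proves density.
\end{proof}

\begin{example}
Consider the FitzHugh--Nagumo system
\[
\partial_tu=\Delta u+u-u^3-v,\qquad\partial_tv=d\Delta v+au-bv,
\]
with $d>0$, $0\le b<1$ and $a>(b+d)^2/(4d)$. Then $\tr L=1-b>0$ and $\det M(s)=a-(1-s)(b+ds)>0$. Put $z:=b+dk_*^2+\ii\omega_*$. The vector $q$ is proportional to $(z,a)$, and the upper left entry of $qp$ is $z/(z-d\bar z)$. Since $g_2=0$, formula \eqref{eq:n} gives
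\[
n_1=\frac{3|q_1|^2z}{z-d\bar z},\qquad\Im n_1=-\frac{6d|q_1|^2\Re z\,\Im z}{|z-d\bar z|^2}\neq0,\qquad\gamma_*=2 .
\]
Thus, spiral waves with any number of arms and target patterns exist for \emph{all} these parameter values.
\end{example}

\begin{example}\label{ex:brus}
Consider the Brusselator
\[
\partial_tu=\Delta u+a-(b+1)u+u^2v,\qquad\partial_tv=\Delta v+bu-u^2v
\]
near its equilibrium $(a,b/a)$, with $a>0$. The linear conditions in Corollary \ref{cor:two} hold for $1+a^2<b<(1+a)^2$, and $\Im n_1$ and $\Im n_2$ are real-analytic in $b$ on this interval. As $b\downarrow1+a^2$, we have $k_*\to0$. So $n_2-2n_1\to0$ by \eqref{eq:n}, and $-n_1$ tends to the cubic coefficient of the Hopf normal form of the kinetics. The imaginary part of this coefficient is a non-zero multiple of $4-7a^2+4a^4$, see \cite{Kur84}, which never vanishes. Hence \ref{H2} holds, and spiral waves and target patterns exist, for all $b$ in the interval outside of a discrete set.
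\end{example}

\subsection{Systems close to a Turing--Hopf instability}

Assume that, at $\mu=0$ and for $s\ge0$, the spectrum of $M(s)$ lies in the open left half-plane, except for simple eigenvalues $\pm\ii\omega_*\neq0$ at $s=k_*^2>0$. Let $\lambda(s,\mu)$ be the continuation of $\ii\omega_*$. At $(k_*^2,0)$, we then have $\Re\partial_s\lambda=0$. We assume that, at this point,
\[
\Re\partial_\mu\lambda>0,\qquad c_g:=2k_*|\Im\partial_s\lambda|\neq0 .
\]
The numbers $c_j:=n_j\partial_s\lambda$ are the usual cubic coefficients in the amplitude equations for two counter-propagating waves. Travelling waves bifurcate supercritically if $\Re c_1<0$.

\begin{corollary}\label{cor:TH}
In this setting, let $\Re c_1\neq0$ and $\Re c_2\ne\Re c_1$. For every $m\ge0$ and all small $\mu$ with $\mu\Re c_1<0$, the system \eqref{eq:rd} has an $m$-armed spiral wave, or a target pattern, with frequency $\omega_*$ and with far-field amplitude of order $|\mu|^{1/2}$. If $\gamma_*=\Re c_2/\Re c_1>1$, it has the form \eqref{eq:coreamp} with
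\[
\eps^2=\frac{\pi k_*c_g\,T_{\gamma_*}+o(1)}{|\Re c_1|\,\big|\log|\mu|\big|}.
\]
If $\Re c_1<0$, the linear group velocity of the far field points towards the core for $\gamma_*>1$ and away from it for $\gamma_*<1$.
\end{corollary}

\begin{proof}
Hypothesis \ref{H1} holds since $\partial_s\lambda\ne0$. As $\partial_s\lambda$ is imaginary, we have $\Im n_j=-\Re c_j/\Im\partial_s\lambda$, which gives \ref{H2}. Solving $\lambda(\kappa,\mu)=\ii\omega_*$ yields
\[
\nu=-\sgn(\Re c_1)\frac{2\Re\partial_\mu\lambda}{c_g}\,\mu+\Ocal(\mu^2).
\]
So Theorem \ref{thm:main} applies. The wave $\ee^{\ii(\omega t+\ell r)}$ has the linear group velocity $-2\ell\Im\partial_s\lambda$. If $\Re c_1<0$, then $\Im n_1$ and $\Im\partial_s\lambda$ have the same sign, and the last statement follows from the formula for $\ell$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that a single non-degenerate neutral travelling mode suffices to produce spiral waves and target patterns on the plane. In particular, their existence is not tied to a gauge symmetry or to a Hopf bifurcation. Corollary \ref{cor:TH} also shows that the square-root law for amplitudes can fail badly at a supercritical Turing--Hopf instability in two dimensions. Several questions remain open.

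\para{Stability and larger amplitudes}
The solutions in Corollary \ref{cor:two} are close to a strongly unstable equilibrium, so they cannot be expected to be stable. It would be interesting to continue them in $\omega$ towards large amplitudes. Close to a Turing--Hopf instability, the equilibrium is only weakly unstable, and we do not know whether the spirals can be stable.

\para{Spirals with a selected frequency}
Spirals in experiments usually emit stable waves and select their frequency. Theorem \ref{thm:main} does not provide such solutions. For $\gamma_*>1$, they would correspond to orbits converging to $(\nu,0)$. The truncated system \eqref{eq:formal} has no such orbit with $Y\not\equiv0$, so their existence at small amplitude depends on the terms which we have only estimated.

\para{Higher dimensions}
For radial solutions in $\R^n$, the term $1/r$ in \eqref{eq:formal} formally becomes $(n-1)/r$. The intensity of a regular solution is then integrable for $n\geq3$, and the logarithmic range in Proposition \ref{prop:sink} disappears. This suggests that a focusing wave reaches an amplitude of order one arbitrarily close to onset. We have not proved this.

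\appendix

\section{Proof of Lemma \ref{lem:kernel}}\label{app:kernel}

The kernels with $\iint|K|\ee^{8\eta|x|}<\infty$ form an algebra under convolution. For small $\eta$, it contains the kernel with symbol $S_0:=(\ii j\omega+|\xi|^2D+1)^{-1}$, since the corresponding operator is
\[
V\mapsto\int_0^\infty\ee^{-t}\ee^{tD\Delta}V(\cdot,\tau-\omega t)\dd t .
\]
It also contains the kernel whose symbol is $(|\xi|^2+1)^{-1}$ for $j=1$ and zero for $j\neq1$, and its complex conjugate.

We extend all symbols to the strip $|\Im\xi|\le9\eta$ by reading $|\xi|^2$ as $\xi_1^2+\xi_2^2$. Put $\langle\xi,j\rangle:=1+|j|+|\Re\xi|^2$. In the strip, $|S_0|\le C\langle\xi,j\rangle^{-1}$. For large $\langle\xi,j\rangle$, we therefore have
\begin{align*}
(\ii j\omega-M(|\xi|^2))^{-1}&=\sum_{n=0}^2S_0\big((L+1)S_0\big)^n+\Ocal(\langle\xi,j\rangle^{-4}),\\
\frac1{|\xi|^2-\kappa}&=\sum_{n=0}^2\frac{(1+\kappa)^n}{(|\xi|^2+1)^{n+1}}+\Ocal(\langle\xi,1\rangle^{-4}).
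\end{align*}
On the remaining bounded set, $S$ is holomorphic and uniformly bounded for small $\eta$, by \ref{H1}, \eqref{eq:pole} and compactness. Hence, $S$ is the sum of a symbol from the algebra and a holomorphic remainder of size $\Ocal(\langle\xi,j\rangle^{-4})$. This bound is integrable in $\Re\xi$ and summable in $j$. Shifting the contour of integration shows that the kernel of the remainder is bounded by $C\ee^{-9\eta|x|}$. All bounds are uniform in $(\omega,\mu)$. Finally, $K$ is real because $S(-\xi,-j)=\overline{S(\xi,j)}$ for real $\xi$. \qed

\section{Coefficients}\label{app:coefficients}

Define $v_0(s):=-M(s)^{-1}g_2(q,\bar q)$ and $v_2(s):=(2\ii\omega-M(s))^{-1}g_2(q,q)$. The function $g_2(U_1,U_1)$ contains only the harmonics $0$ and $\pm2$, and thus
\[
\Ncal_3(w)=-p\Big(4w\,g_2\big(q,v_0(-\Delta)|w|^2\big)+2\bar w\,g_2\big(\bar q,v_2(-\Delta)w^2\big)+3|w|^2w\,g_3(q,q,\bar q)\Big).
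\]
Inserting $w=A\ee^{\ii kx_1}+B\ee^{-\ii kx_1}$, where $k^2=\Re\kappa$, gives the polynomial $P$ with
\begin{equation}\label{eq:n}
\begin{split}
n_1&=-p\big(4g_2(q,v_0(0))+2g_2(\bar q,v_2(4k^2))+3g_3(q,q,\bar q)\big),\\
n_2&=-p\big(4g_2(q,v_0(0)+v_0(4k^2))+4g_2(\bar q,v_2(0))+6g_3(q,q,\bar q)\big),\\
n_3&=-p\big(4g_2(q,v_0(4k^2))+2g_2(\bar q,v_2(4k^2))+3g_3(q,q,\bar q)\big).
\end{split}
\end{equation}

\end{document}
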